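\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gt}{\widetilde{\Gamma}_2}
\newcommand{\asum}{\mathop{\widetilde{\sum}}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Li-Yau inequality on graphs by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Li-Yau gradient estimate on graphs due to Bauer, Horn, Lin, Lippner, Mangoubi and Yau. The Li-Yau quantity satisfies a Riccati inequality, and we compare it with a sum of three supersolutions. This one comparison covers finite and infinite graphs, negative curvature, potentials and both local forms of the estimate, with the original constants or smaller ones.
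\end{abstract}

\section{Introduction and main ideas}

Li and Yau \cite{LY} showed that on a compact $n$-manifold of non-negative Ricci curvature, positive solutions of the heat equation obey $|\nabla\log u|^2-\partial_t\log u\le n/(2t)$. Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{B} found a counterpart for graphs. Under their curvature condition $CDE(n,0)$,
\begin{equation}\label{eq:ly}
\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_t\sqrt u}{\sqrt u}\le\frac{n}{2t}.
\end{equation}
They prove this on finite graphs first. They then allow negative curvature, add a potential, and localize in two ways, with errors of order $1/R$ and (for non-negative curvature) $1/R^2$. Each of these five theorems has its own maximum principle argument, and infinite graphs are reached by letting $R\to\infty$.

We obtain all five from one comparison, Theorem~\ref{thm:main}. The proof is self-contained and rests on two ideas.

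\subsection{Subtracting a barrier}

Let $H=-\Delta\sqrt u/\sqrt u$, which is the left side of \eqref{eq:ly}. Where $H>0$, the curvature condition gives
\[
(\Delta_u-\partial_t)H\ge\frac2n H^2,
\]
where $\Delta_u$ is the Laplacian with edge weights $w_{xy}u(y)/u(x)$. The usual method multiplies $H$ by $t$ and by a cut-off function and examines a maximum of the product. The errors from time, space, curvature and potential then meet in one inequality, which has to be untangled and solved.

We subtract the desired bound instead. Since $(a+b+c)^2\ge a^2+b^2+c^2$ for non-negative numbers, supersolutions can be added, so the errors can be handled separately. A function of time takes care of the initial data, a function of space takes care of the boundary, and a constant takes care of curvature and potential. Each local estimate is thereby reduced to bounding $\Delta_u$ of one explicit function.

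\subsection{A one-sided bound in place of a maximum point}

On a graph $H$ is bounded above, whatever $u$ is. Moreover, where $H>0$ the coefficients of $\Delta_u$ are bounded. These are the only points that matter in the comparison, so the mean value theorem can replace the maximum principle. No maximum has to be attained. Infinite graphs therefore need no cut-off, no limit and no growth condition on $u$.

\subsection{Background on earlier proofs}

The use of $\sqrt u$, the condition $CDE$ and the notion of a strong cut-off function come from \cite{B}. So do the two bounds just mentioned and the Cauchy-Schwarz estimates that produce the constants. M\"unch \cite{M} isolated the differential inequality for $uH$ in his $CD\psi$ calculus on finite graphs. Dier, Kassmann and Zacher \cite{DKZ} replaced $n/(2t)$ by the solution of an ordinary differential equation.

The closest earlier proof is that of Qian \cite{Q}. He already subtracts the time-dependent bound, and applies a linear maximum principle to $t^2u(H-\frac n{2t})$. On infinite graphs this step uses almost-maximum points, so it needs that function to be bounded above, which is not known in advance for unbounded $u$. For local estimates he returns to multiplication by a cut-off. Our proof for finite graphs in \S\ref{sec:finite} is his argument without the time weight, the linearization of $H^2$ and the perturbation step, and the saving there is modest. The main saving is in the general theorem.

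There are also semigroup proofs for bounded solutions under the conditions $CDE'$ \cite{HLLY} and $CD\psi$ \cite{Z}, and a Li-Yau estimate with unspecified constants for reversible chains under the Bakry-\'Emery condition \cite{DLZ}. These results do not contain those of \cite{B}.

Our tools are classical in the continuous setting. Comparison with a Riccati solution goes back to Aronson and B\'enilan \cite{AB}. Barriers that are large at the boundary are due to Keller and Osserman \cite{K,O}, and they and their sums are standard for parabolic equations with absorption (cf.\ \cite{BF}). The operator $\Delta_u$ is Doob's transform. What we add is the observation that on graphs these tools make the localization arguments of \cite{B,Q} unnecessary for the estimates of \cite{B}, at no cost in the constants.

\medskip
\textbf{Organization of the paper.} Sections~\ref{sec:setup} and~\ref{sec:cd} contain the definitions. In Section~\ref{sec:grad} we first prove \eqref{eq:ly} on finite graphs, then the general theorem, and finally deduce the two local estimates. Statements of \cite{B} are numbered as in its arXiv version.

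\section{Setup and notations}\label{sec:setup}

Let $G=(V,E)$ be a finite or infinite graph with at least one edge and no loops. It carries weights $w_{xy}>0$ for $x\sim y$, not necessarily symmetric, and a measure $\mu:V\to(0,\infty)$. At a vertex $x$ we write
\[
\asum h(y)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}h(y),
\qquad
\Delta h(x)=\asum\bigl(h(y)-h(x)\bigr).
\]
Put $\deg(x)=\sum_{y\sim x}w_{xy}$ and $m(x)=\deg(x)/\mu(x)$. As in \cite{B}, the constants
\[
D_\mu=\sup_x m(x),\qquad D_w=\sup_{x\sim y}\frac{\deg(x)}{w_{xy}}\ge1
\]
are taken to be finite. In particular each vertex has finitely many neighbors. The closed ball in the graph distance $d$ is $B(x_0,R)$.

The heat operator is $\LL=\Delta-\partial_t$. Solutions $u:V\times[0,\infty)\to(0,\infty)$ are continuous in $t$ and differentiable for $t>0$.

\section{Curvature-dimension inequalities}\label{sec:cd}

The gradient forms are
\[
\Gamma(f,g)(x)=\frac12\asum\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr),
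\qquad \Gamma(f)=\Gamma(f,f),
\]
and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. For $f>0$ let $\Gt(f)=\Gamma_2(f)-\Gamma(f,\Gamma(f)/f)$. Expanding a square gives $\Delta(f^2)=2f\Delta f+2\Gamma(f)$, and hence
\begin{equation}\label{eq:gt}
2\Gt(f)=\Delta\Gamma(f)-2\Gamma\Bigl(f,\frac{\Delta(f^2)}{2f}\Bigr).
\end{equation}

\begin{definition}[\cite{B}]
Let $n>0$ and $K\ge0$. The graph satisfies $CDE(n,-K)$ if, for every $f>0$,
\[
\Gt(f)\ge\frac1n(\Delta f)^2-K\Gamma(f)
\quad\text{at each vertex where }\Delta f<0.
\]
\end{definition}

\section{Gradient estimates}\label{sec:grad}

\subsection{Preliminaries}

Given $u>0$, put $f=\sqrt u$. When working at a point $(x,t)$, write $r=f(y,t)/f(x,t)$ for $y\sim x$. Set
\[
\gamma=\frac{\Gamma(f)}u=\frac12\asum(r-1)^2,
\qquad
H=-\frac{\Delta f}f=\gamma-\frac{\Delta u}{2u}.
\]
Since $H=m(x)-\asum r$, we always have
\begin{equation}\label{eq:upper}
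H\le m(x)\le D_\mu.
\end{equation}
The same formula shows that $H>0$ means $\sum_{y\sim x}w_{xy}r<\deg(x)$. Therefore
\begin{equation}\label{eq:ratio}
H>0\quad\Longrightarrow\quad r\le D_w
\ \text{ and }\ \asum r^k\le D_\mu D_w^{k-1}\quad(k\ge1).
\end{equation}

\subsection{Estimates on finite graphs}\label{sec:finite}

The basic case \cite[Theorem 4.3]{B} is contained in Theorem~\ref{thm:main}, but it needs no lemma, so we give it separately.

\begin{theorem}\label{thm:finite}
If $G$ is finite and satisfies $CDE(n,0)$, then every positive solution of $\LL u=0$ satisfies \eqref{eq:ly} for all $t>0$.
\end{theorem}

\begin{proof}
We must show that
\[
W=u\Bigl(H-\frac n{2t}\Bigr)=\Gamma(f)-\frac12\Delta u-\frac n{2t}u
\]
is nowhere positive. We have $\LL\Delta u=0$, and $\LL\Gamma(f)=2\Gt(f)$ by \eqref{eq:gt}. Where $W>0$ we have $\Delta f<0$, so
\[
\LL W=2\Gt(f)-\frac n{2t^2}u
\ge\frac{2u}n\Bigl(H^2-\frac{n^2}{4t^2}\Bigr)>0.
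\]
By \eqref{eq:upper}, $W\le0$ for $t\le n/(2D_\mu)$. If $W$ were positive somewhere at time $T$, it would thus attain a positive maximum on $V\times(0,T]$. There $\Delta W\le0\le\partial_tW$, which contradicts $\LL W>0$.
\end{proof}

\subsection{Estimates on general graphs}\label{sec:general}

For a positive function $u$ define
\[
\Delta_uh(x)=\asum r^2\bigl(h(y)-h(x)\bigr),
\qquad \LL_u=\Delta_u-\partial_t.
\]
Writing $u(y)h(y)-u(x)h(x)=u(y)(h(y)-h(x))+h(x)(u(y)-u(x))$ gives
\begin{equation}\label{eq:doob}
\LL(uh)=u\,\LL_uh+h\,\LL u.
\end{equation}
The following Gronwall-type lemma replaces the maximum principle.

\begin{lemma}\label{lem:comp}
Let $Z$ be bounded above on $V\times[0,\infty)$, continuous in $t$ and differentiable for $t>0$, with $Z(\cdot,0)\le0$. Suppose that $H>0$ and $\LL_uZ\ge0$ wherever $Z>0$. Then $Z\le0$.
\end{lemma}

\begin{proof}
Let $\tau=1/(2D_\mu D_w)$, and let $M$ be the supremum of $\max(Z,0)$ on $V\times[0,\tau]$. At the points of this set where $Z>0$, \eqref{eq:ratio} gives $\partial_tZ\le\Delta_uZ\le D_\mu D_wM$. Given such a point $(x,t)$, apply the mean value theorem from the last earlier zero of $Z(x,\cdot)$. It gives $Z(x,t)\le M/2$. Hence $M=0$. Now repeat on $[\tau,2\tau]$, and so on.
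\end{proof}

\emph{For the rest of the paper} $G$ satisfies $CDE(n,-K)$ with $K\ge0$, and $q(x,t)$ is a potential with $\Delta q\le\vartheta$ and $\Gamma(q)\le\eta^2$, where $\vartheta,\eta\ge0$. Fix $0<\alpha<1$. If $K=0$ we also allow $\alpha=0$, and read $K/\alpha$ as $0$. Put
\[
N=\frac n{2(1-\alpha)},\qquad Q=H-\alpha\gamma.
\]
At vertices where $(\LL-q)u=0$, this is the quantity to be estimated:
\[
Q=(1-\alpha)\frac{\Gamma(\sqrt u)}u-\frac{\partial_t\sqrt u}{\sqrt u}-\frac q2.
\]
Two constants appear in \cite{B}, namely the non-negative numbers given by
\begin{align*}
C_1^2&=\frac{K^2n^2}{\alpha^2}+2N\vartheta
+2N\eta\sqrt{2D_\mu}\Bigl((1-\alpha)\sqrt{D_w+1}+\alpha\sqrt{D_w^3+1}\Bigr),\\
C_2^2&=\frac{K^2n^2}{(1-\epsilon)\alpha^2}+2N\vartheta+\beta^{4/3},
\qquad \beta=\frac{2N(1+\alpha D_w)\eta}{\alpha^{1/2}\epsilon^{1/4}}.
\end{align*}
The second requires $\alpha>0$ and $0<\epsilon<1$. We let $C$ denote either of them. Note that $C\ge Kn$.

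\begin{prop}\label{prop:riccati}
Suppose that $(\LL-q)u=0$ at $x$ and its neighbors, and that $H(x,t)>0$. Then at $(x,t)$
\[
N\LL_uQ\ge Q^2+2\alpha\gamma Q-\frac{C^2}4.
\]
\end{prop}

\begin{proof}
Write $\delta q=q(y)-q(x)$. From $\partial_tf=\Delta u/(2f)-qf/2$ and \eqref{eq:gt},
\begin{align*}
(\LL-q)\Gamma(f)&=2\Gt(f)+\Gamma(f,qf)-q\Gamma(f)
=2\Gt(f)+\frac u2\asum(r^2-r)\,\delta q,\\
(\LL-q)\Delta u&=\Delta(qu)-q\Delta u=u\asum r^2\,\delta q.
\end{align*}
Now $uQ=(1-\alpha)\Gamma(f)-\frac12\Delta u$, and $u\LL_uQ=(\LL-q)(uQ)$ by \eqref{eq:doob}. So
\[
N\LL_uQ=\frac{n\Gt(f)}u-\frac N2P,
\qquad P=\asum\bigl((1-\alpha)r+\alpha r^2\bigr)\delta q.
\]
The curvature condition gives $n\Gt(f)/u\ge(Q+\alpha\gamma)^2-Kn\gamma$. It remains to check that
\begin{equation}\label{eq:const}
4Kn\gamma-4\alpha^2\gamma^2+2NP\le C^2.
\end{equation}

\emph{The constant $C_1$.} We have $4Kn\gamma-4\alpha^2\gamma^2\le K^2n^2/\alpha^2$ and
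\[
P=\Delta q+(1-\alpha)\asum(r-1)\,\delta q+\alpha\asum(r^2-1)\,\delta q.
\]
Here $\asum(\delta q)^2\le2\eta^2$, and $\asum(r^k-1)^2\le D_\mu(D_w^{2k-1}+1)$ by \eqref{eq:ratio}. Cauchy-Schwarz gives \eqref{eq:const}.

\emph{The constant $C_2$.} Since $P=\Delta q+\asum(1+\alpha r)(r-1)\,\delta q$ and $r\le D_w$, Cauchy-Schwarz also gives $P\le\vartheta+2(1+\alpha D_w)\eta\sqrt\gamma$. With $s=\epsilon^{1/4}(\alpha\gamma)^{1/2}$, the left side of \eqref{eq:const} is thus at most
\[
\bigl[4Kn\gamma-4(1-\epsilon)\alpha^2\gamma^2\bigr]+2N\vartheta+\bigl[2\beta s-4s^4\bigr].
\]
The two brackets are at most $K^2n^2/((1-\epsilon)\alpha^2)$ and $\frac34\beta^{4/3}$.
\end{proof}

Near the boundary we shall use the bound
\begin{equation}\label{eq:edge}
H\le nD_\mu+\frac{Kn}2.
\end{equation}
For $n\ge1$ this is weaker than \eqref{eq:upper}. Remark~\ref{rem:small} proves it for all $n>0$.

\begin{definition}
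A function $\psi:V\to[0,\infty)$ is a \emph{barrier} for $u$ if, at every vertex $x$ with $\psi(x)<nD_\mu$,
\begin{enumerate}
\item[(a)] $(\LL-q)u=0$ at $x$ and its neighbors, and
\item[(b)] $N\Delta_u\psi\le\psi^2+2\alpha\gamma\psi$ at $(x,t)$ whenever $H(x,t)>0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
If $\psi$ is a barrier for $u$, then for all $x\in V$ and $t>0$
\[
Q(x,t)<\frac Nt+\psi(x)+\frac C2.
\]
\end{theorem}

\begin{proof}
Let $b(t)=N/(t+N/D_\mu)$, so that $b(0)=D_\mu$, $N\LL_ub=b^2$ and $b<N/t$. Put
\[
Z=Q-b-\psi-\frac C2.
\]
By \eqref{eq:upper}, $Z\le D_\mu$ and $Z(\cdot,0)\le0$. Consider a point where $Z>0$. There $H\ge Q>b+\psi+C/2$. Thus $H>0$, and $\psi<nD_\mu$ by \eqref{eq:edge}. So (a) and (b) hold, and Proposition~\ref{prop:riccati} gives
\[
N\LL_uZ\ge\Bigl(Q^2-b^2-\psi^2-\frac{C^2}4\Bigr)+2\alpha\gamma(Q-\psi)\ge0.
\]
By Lemma~\ref{lem:comp}, $Z\le0$.
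\end{proof}

If the equation holds everywhere, then $\psi=0$ is a barrier.

\begin{corollary}\label{cor:global}
If $u>0$ and $(\LL-q)u=0$ on all of $G$, finite or infinite, then for $t>0$
\[
(1-\alpha)\frac{\Gamma(\sqrt u)}u-\frac{\partial_t\sqrt u}{\sqrt u}-\frac q2
<\frac n{2(1-\alpha)t}+\frac C2.
\]
\end{corollary}

With $C=C_1$ this contains Theorem 4.10 of \cite{B}. For $q=0$ the last term becomes $Kn/(2\alpha)$, which gives their Theorem 4.8. If also $K=\alpha=0$, we get \eqref{eq:ly} on finite and infinite graphs, which is their Theorem 4.3 and Corollary 4.16.

\begin{remark}\label{rem:small}
To prove \eqref{eq:edge} for all $n>0$ we use a standard test function (see e.g.\ \cite{DLZ}), the indicator $g$ of the vertex $x$. We may assume $m=m(x)>0$. Then $2\Gamma(g)=-\Delta g=m$ at $x$, while $2\Gamma(g)=\Delta g=w_{yx}/\mu(y)\le D_\mu$ at $y\sim x$. Apply $CDE(n,-K)$ at $x$ to $1+\lambda g$, divide by $\lambda^2$ and let $\lambda\downarrow0$:
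\[
\frac{m^2}n-\frac{Km}2\le\Gamma_2(g)(x)
=\frac{m^2}4+\frac34\asum\frac{w_{yx}}{\mu(y)}\le mD_\mu.
\]
Hence $H\le m\le nD_\mu+Kn/2$.
\end{remark}

\subsection{Estimates in a ball}

The reciprocal of the distance to the boundary provides a barrier.

\begin{theorem}\label{thm:ball}
Let $R>0$ and $u>0$, and suppose that $(\LL-q)u=0$ on $B(x_0,2R)$. Then on $B(x_0,R)$, for $t>0$,
\[
Q<\frac n{2(1-\alpha)t}+\frac{nD_\mu D_w}{(1-\alpha)R}+\frac C2.
\]
\end{theorem}

\begin{proof}
Take $\psi=A/\rho$, where
\[
A=2ND_\mu D_w\ge nD_\mu,
\qquad
\rho(x)=\max\{1,\lfloor2R\rfloor+1-d(x_0,x)\}.
\]
If $\psi(x)<nD_\mu$, then $\rho(x)\ge2$. So $x$ and its neighbors lie in $B(x_0,2R)$, which is (a). For $y\sim x$ we have $\rho(y)\ge\rho(x)-1$, and hence $\psi(y)-\psi(x)\le2A/\rho(x)^2$. When $H>0$, \eqref{eq:ratio} now gives
\[
N\Delta_u\psi\le\frac{2ND_\mu D_wA}{\rho^2}=\psi^2,
\]
which implies (b). Since $\rho>R$ on $B(x_0,R)$, Theorem~\ref{thm:main} finishes the proof.
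\end{proof}

With $C=C_1$ this gives both parts of \cite[Theorem 4.15]{B}, where the factor $D_w$ in the middle term is $1+D_w$ and $2+D_w$ respectively.

\subsection{Strong cut-off functions}

\begin{definition}[\cite{B}]
Let $c,R>0$. A \emph{$(c,R)$-strong cut-off function} centered at $x_0$ and supported on $S\subset V$ is a function $\phi:V\to[0,1]$ with $\phi(x_0)=1$ and $\phi=0$ off $S$, such that each $x\in S$ satisfies one of the following:
\begin{enumerate}
\item[(1)] $\phi(x)<c(1+R\sqrt K)/(2R^2)$;
\item[(2)] $\phi>0$ at $x$ and its neighbors, and at $x$
\[
\phi^2\Delta\frac1\phi<\frac{D_\mu c(1+R\sqrt K)}{R^2},
\qquad
\phi^3\,\Gamma\Bigl(\frac1\phi\Bigr)<\frac{D_\mu c}{R^2}.
\]
\end{enumerate}
\end{definition}

These conditions make a multiple of $1/\phi$ a barrier.

\begin{theorem}\label{thm:strong}
Let $\phi$ be such a function and let $0<\alpha<1$. If $u>0$ and $(\LL-q)u=0$ on $S$, then for $t>0$
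\[
Q(x_0,t)<\frac n{2(1-\alpha)t}
+\frac{D_\mu cn}{2(1-\alpha)R^2}
\Bigl(1+R\sqrt K+\frac{n(D_w+1)^2}{4\alpha(1-\alpha)}\Bigr)+\frac C2.
\]
\end{theorem}

\begin{proof}
The middle term equals
\[
A=\frac{ND_\mu c}{R^2}\bigl(1+R\sqrt K+\kappa\bigr),
\qquad\text{where }\kappa=\frac{N(D_w+1)^2}{2\alpha}.
\]
Take $\psi=A/\phi$ where $\phi>0$, and $\psi=nD_\mu$ elsewhere. Suppose $\psi(x)<nD_\mu$. Then $\phi(x)>0$, so $x\in S$. Alternative (1) would give $\psi(x)>2ND_\mu\ge nD_\mu$. So (2) holds, and (a) follows.

When $H>0$ we have $|r^2-1|\le(D_w+1)|r-1|$. By Cauchy-Schwarz, the arithmetic-geometric mean inequality and (2),
\begin{align*}
N\Delta_u\psi
&\le N\Delta\psi+2N(D_w+1)\sqrt{\gamma\,\Gamma(\psi)}\\
&\le N\Delta\psi+N\kappa\frac{\Gamma(\psi)}\psi+2\alpha\gamma\psi\\
&=\frac{N\psi^2}A\Bigl(\phi^2\Delta\frac1\phi
+\kappa\,\phi^3\,\Gamma\Bigl(\frac1\phi\Bigr)\Bigr)+2\alpha\gamma\psi
\le\psi^2+2\alpha\gamma\psi.
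\end{align*}
This is (b). Since $\psi(x_0)=A$, Theorem~\ref{thm:main} finishes the proof.
\end{proof}

With $C=C_2$ this is \cite[Theorem 4.20]{B}, and the set $S$ may be infinite. The Harnack inequalities, heat kernel bounds and Buser inequality of \cite{B} use the gradient estimates only through their statements, so we do not revisit them.

\end{document}
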